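\documentclass[conference,a4paper]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}

\title{Capacity of Gaussian and Binary-Input Broadcast Channels with Shared Entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\newcommand{\tp}{\mathsf{T}}
\allowdisplaybreaks

\begin{document}
\maketitle

\begin{abstract}
Classical broadcast channels are studied when the transmitter and all receivers share an arbitrary entangled state. The capacity region is found for the Gaussian multi-antenna channel with any number of receivers and private messages, and for two receivers with private and common messages. In both cases it equals the unassisted region, although non-signaling correlations can enlarge that region. The converse applies strong subadditivity to an auxiliary channel whose output is white for a prescribed Gaussian input. Entanglement is also shown not to help on binary-input channels that are degraded, or that have two receivers with one more capable than the other.
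\end{abstract}

\section{Introduction}

The broadcast channel (BC) goes back to \cite{Cover} and models one transmitter that serves several receivers. With Gaussian noise, its capacity region was found in \cite{Bergmans} for a single antenna, in \cite{WSS} for multiple antennas, and in \cite{GengNair} for two multi-antenna receivers that also decode a common message. We ask what happens to these regions if the terminals share a quantum state in advance, while the channel and the messages remain classical. There is reason to expect either answer. Entanglement does not increase the capacity of a point-to-point channel \cite{BSST}, and it does not help a BC if only the receivers share it \cite{PDB,FawziFerme}. However, it does help some multiple access channels \cite{Leditzky} and some channels with state \cite{YJstate}. Moreover, non-signaling correlations, which include the quantum ones, enlarge the capacity region of a discrete BC all the way to Sato's outer bound \cite{YJdof,YJsato}. For a BC whose transmitter shares the entanglement, the question has remained open; see \cite[Sec.~1]{YJunlock}.

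We settle the question for the Gaussian channels above and for classes of binary-input channels. The best earlier converse known to us is Sato's bound, which gives the sum capacity of degraded channels \cite{YJdof} but in general not the rest of the boundary. The difficulty is that the auxiliary variables now contain quantum systems. One can no longer condition on their values, which is how \cite{Bergmans,WSS} apply the entropy power inequality and how \cite{GengNair} identifies extremal distributions. We use an auxiliary channel instead. As in Ozarow's converse for multiple descriptions \cite{Ozarow}, it is chosen so that a discarded conditional mutual information vanishes for the Gaussian optimizer. For private messages we also use the channel enhancement of \cite{WSS}, and the inequality we need is a case of De Palma's entropy power inequality with quantum conditioning \cite{DePalma}. The common message calls for a stronger matrix inequality and an interpolation between the two receivers. Related perturbation and interpolation arguments for classical variables appear in \cite{LiuViswanath,XuChen}.

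Section \ref{prel} describes the model. Section \ref{upper} derives a multi-letter upper bound and the matrix inequality used to evaluate it. Section \ref{lower} recalls the rates of dirty paper coding. In Section \ref{gauss}, we prove that the bounds meet for the Gaussian BC with private messages (Theorem \ref{thm:private}) and with a common message (Theorem \ref{thm:common}). Section \ref{binary} treats binary inputs (Theorem \ref{thm:binary}) by means of Frenkel's formula for relative entropy \cite{Frenkel}.

\section{Preliminaries}
\label{prel}

\subsection{Notation}
Logarithms are natural and $X^n=(X_1,\ldots,X_n)$. For symmetric matrices, $A\preceq C$ means that $C-A$ is positive semidefinite. Entropies and mutual informations that involve quantum systems are von Neumann quantities. If $U$ has a density and $M$ is a finite-dimensional quantum system, then $I(U;M)$ is the Holevo information and $h(U|M)=h(U)-I(U;M)$. The chain rules hold as usual. Conditional mutual information is nonnegative by strong subadditivity \cite{LiebRuskai}, which also gives data processing.

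\subsection{Model}
The Gaussian BC has input $X\in\mathbb{R}^t$ and outputs
\begin{equation}
Y_k=H_kX+Z_k,\qquad k=1,\ldots,m,
\end{equation}
where the $H_k$ are arbitrary real matrices and $Z_k\sim\mathcal{N}(0,I)$. The noise is independent across time and of everything else. The messages $W_1,\ldots,W_m$ are independent and uniform, with rates $R_1,\ldots,R_m$, and receiver $k$ wants $W_k$. In the common-message problem, $m=2$ and both receivers also want an independent message $W_0$ of rate $R_0$.

The terminals share a state of quantum systems $B_0,B_1,\ldots,B_m$ on separable Hilbert spaces. This state is part of the code and does not depend on the messages. The transmitter measures $B_0$, with a measurement that depends on the messages, and sends the outcome $X^n$. Receiver $k$ decodes by measuring $B_k$, with a measurement that depends on $Y_k^n$. For a given matrix $S\succ0$, we require
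\begin{equation}
\frac1n\sum_{i=1}^n\mathbb{E}[X_iX_i^\tp]\preceq S.\label{cov}
\end{equation}
The entanglement-assisted capacity region is the closure of the rate tuples for which all average error probabilities can be made to vanish as $n\to\infty$.

Let $B=(B_1,\ldots,B_m)$. A measurement on $B_0$ does not change the average state of $B$, so $B$ is independent of the messages.

\begin{lemma}
\label{lem:finite}
It suffices to consider codes for which $X^n$ takes finitely many values and $B$ is finite-dimensional.
\end{lemma}
\begin{proof}
Partition $\mathbb{R}^{nt}$ into finitely many cells and replace $X^n$ by its conditional mean given its cell. This preserves \eqref{cov} by Jensen's inequality. The expected displacement can be made arbitrarily small. The total variation distance between $\mathcal{N}(a,I)$ and $\mathcal{N}(a',I)$ is at most $\|a-a'\|$, so the error probabilities change arbitrarily little.

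Next, let each receiver project $B_k$ onto a finite-dimensional subspace, and prepare a fixed state in that subspace if the projection fails. The law of the messages and $X^n$ is unaffected. As the subspaces grow, the finitely many conditional states of $B$ converge in trace norm to the original ones, and hence so do the error probabilities.
\end{proof}

\subsection{Gaussian rate functions}
For $T,K\succeq0$ define
\begin{equation*}
g_T(K)=\tfrac12\log\det(I+KT),\quad \Phi_T(K)=T(I+KT)^{-1}.
\end{equation*}
The gradient of $g_T$ at $K$ is $\frac12\Phi_T(K)$. We write $g_k$ and $\Phi_k$ when $T=T_k:=H_k^\tp H_k$.

For fixed $K$, the map $T\mapsto\Phi=\Phi_T(K)$ is a bijection from the positive semidefinite cone onto the convex set
\begin{equation*}
\mathcal{A}_K=\{\Phi\succeq0:\ K^{1/2}\Phi K^{1/2}\prec I\},
\end{equation*}
with inverse $T=\Phi(I-K\Phi)^{-1}$. Completing the square gives
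\begin{align*}
v^\tp\Phi v&=\min_w\,(v-K^{1/2}w)^\tp T(v-K^{1/2}w)+\|w\|^2,\\
v^\tp Tv&=\max_w\,(v+K^{1/2}w)^\tp\Phi(v+K^{1/2}w)-\|w\|^2.
\end{align*}
Hence the map and its inverse preserve $\preceq$, and $T(I+KT)^{-1}$ is matrix concave in $T$. Finally, for $Q\succeq0$ the identity $I+(K+Q)T=(I+Q\Phi)(I+KT)$ gives
\begin{align}
\Phi_T(K+Q)&=\Phi(I+Q\Phi)^{-1},\label{shift1}\\
g_T(K+Q)-g_T(K)&=\tfrac12\log\det(I+Q\Phi).\label{shift2}
\end{align}

\section{An Upper Bound}
\label{upper}
Fix a code as in Lemma \ref{lem:finite}. By \emph{side information} we mean a finite-dimensional quantum system $M$, possibly including discrete classical variables, such that $(X^n,M)$ is independent of all channel noise. For $T\succeq0$, let $Y_T^n$ be the output of the memoryless channel $Y_T=T^{1/2}X+Z$ with $Z\sim\mathcal{N}(0,I)$, and define
\begin{equation*}
J_M(T)=\tfrac1nI(X^n;Y_T^n|M)=\tfrac1nh(Y_T^n|M)-h(Z).
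\end{equation*}
We call $T$ the precision of the channel. By sufficiency, $HX+Z$ is equivalent to $Y_T$ whenever $H^\tp H=T$. In particular, precisions of independent observations add.

Suppose that receiver $k$ decodes $W_j$, and let $M$ consist of $B$ and any of the other messages. For every $T\succeq T_k$ we have
\begin{align}
R_j&\stackrel{(a)}{\le}\tfrac1nI(W_j;Y_k^n|M)+\epsilon_n
\stackrel{(b)}{\le}\tfrac1nI(W_j;Y_T^n|M)+\epsilon_n\nonumber\\
&=J_M(T)-J_{MW_j}(T)+\epsilon_n,\label{fano}
\end{align}
where $\epsilon_n\to0$. Step $(a)$ uses the independence of $W_j$ and $M$, data processing, and Fano's inequality. Step $(b)$ holds because $Y_k$ can be simulated from $Y_T$. Dropping the conditioning and using the maximum entropy bound, we also have
\begin{equation}
0\le J_M(T)\le g_T(S).\label{maxent}
\end{equation}

To evaluate \eqref{fano}, we need a substitute for the error covariance of $X$ given $M$ and $Y_T$. The gradient of $J_M$ provides one.

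\begin{lemma}
\label{lem:grad}
There is a continuous symmetric matrix function $E_M(T)$ on $\{T\succeq0\}$ such that $dJ_M=\frac12\tr(E_M(T)\,dT)$ along every continuously differentiable curve in this cone. If $M$ is a part of $M'$, then
\begin{equation}
0\preceq E_{M'}(T)\preceq E_M(T),\qquad E_M(0)\preceq S.\label{Eprop}
\end{equation}
\end{lemma}
\begin{proof}
Let $\tau_x$ be the subnormalized state of $M$ on the event $X^n=x$, and restrict $M$ to the support of $\sum_x\tau_x$. Write $\bar T=I_n\otimes T$. Given $\bar T^{1/2}Y_T^n=v$, the operator $\tau_x$ is replaced by $q_x\tau_x$, where
\begin{equation*}
q_x\propto\exp(x^\tp v-\tfrac12x^\tp\bar Tx),\qquad\textstyle\sum_xq_x\tr\tau_x=1.
\end{equation*}
With $\eta(\tau)=-\tr\tau\log\tau$, the entropy of $X^n$ given $M$ in this posterior state is
\begin{equation*}
f(v,T)=\textstyle\sum_x\big(q_x\eta(\tau_x)-q_x\log q_x\tr\tau_x\big)-\eta\big(\sum_xq_x\tau_x\big).
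\end{equation*}
Therefore
\begin{equation*}
nJ_M(T)=H(X^n|M)-\textstyle\sum_x\tr(\tau_x)\,\mathbb{E}f(\bar Tx+\bar T^{1/2}Z^n,T).
\end{equation*}
For bounded $T$, the numbers $q_x$, $1/q_x$ and their derivatives are $O(e^{c\|v\|})$ for some constant $c$. So is the inverse of the least eigenvalue of $\sum_xq_x\tau_x$. Hence $f$ is smooth, and its derivatives up to order two grow at most exponentially in $\|v\|$. For $T\succ0$, Gaussian integration by parts shows that the derivative of the expectation in the direction $A$ is
\begin{equation*}
\mathbb{E}\big[x^\tp\bar A\,\nabla_vf+\tfrac12\tr(\bar A\,\nabla_v^2f)+\partial_Tf[A]\big],\quad \bar A=I_n\otimes A.
\end{equation*}
This is linear in $A$ and, by dominated convergence, continuous in $T$ on the closed cone. This defines $E_M$. For a curve that touches the boundary, add $\delta I$, integrate along the curve, and let $\delta\to0$.

Now let $A\succeq0$, $s>0$, and let $Y'$ be an independent observation of precision $sA$. Then
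\begin{equation*}
J_M(T+sA)-J_M(T)=\tfrac1nh(Y'^n|M,Y_T^n)-h(Z).
\end{equation*}
The right side is nonnegative and does not increase when $M$ is replaced by $M'$. At $T=0$ it is at most $\frac s2\tr(SA)$ by \eqref{maxent}. Dividing by $s$ and letting $s\to0$ gives \eqref{Eprop}.
\end{proof}

We next compare $J_M$ with its value for a Gaussian input of a prescribed covariance $K\succeq0$. We use $\Phi$ rather than $T$ as the variable, and define $\Delta=\Delta_{M,K}$ on $\mathcal{A}_K$ by
\begin{equation}
\Delta(\Phi_T(K))=J_M(T)-g_T(K).\label{Delta}
\end{equation}
For an $r\times t$ matrix $L$ with $\Phi=L^\tp L\in\mathcal{A}_K$, consider the memoryless auxiliary channel
\begin{equation}
U=LX+(I-LKL^\tp)^{1/2}Z.\label{aux}
\end{equation}
Its output would be $\mathcal{N}(0,I)$ if $X$ were $\mathcal{N}(0,K)$. Its precision is
\begin{equation*}
T=L^\tp(I-LKL^\tp)^{-1}L=\Phi(I-K\Phi)^{-1},
\end{equation*}
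and $g_T(K)=-\frac12\log\det(I-LKL^\tp)$. The term $g_T(K)$ thus cancels the determinant in the noise entropy, and
\begin{equation}
\Delta(L^\tp L)=\tfrac1nh(U^n|M)-\tfrac r2\log(2\pi e).\label{white}
\end{equation}
Any subset of the coordinates of $U$ is again of the form \eqref{aux}, with the corresponding rows of $L$.

Let $\Phi,A,C\succeq0$ with $\Phi+A+C\in\mathcal{A}_K$. Form $L$ by stacking $\Phi^{1/2}$, $A^{1/2}$ and $C^{1/2}$, and split $U=(U_0,U_1,U_2)$ accordingly. Four applications of \eqref{white} give
\begin{align}
&\Delta(\Phi+A)+\Delta(\Phi+C)-\Delta(\Phi)-\Delta(\Phi+A+C)\nonumber\\
&\qquad=\tfrac1nI(U_1^n;U_2^n|U_0^n,M)\ \ge\ 0.\label{ssa}
\end{align}
Replacing $A$ by $sA$ and letting $s\to0$ shows that the gradient of $\Delta$ at $\Phi+C$ is at most its gradient at $\Phi$ in the order $\preceq$.

The gradient can be computed from Lemma \ref{lem:grad}. We have $dT=(I+TK)\,d\Phi\,(I+KT)$, and the gradient of $g_T(K)$ in $T$ is $\frac12(I+KT)^{-1}K$. Thus twice the gradient of $\Delta$ is $(I+KT)E_M(T)(I+TK)-K-KTK$. We summarize these facts.

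\begin{theorem}
\label{thm:upper}
For any side information $M$ and any $K\succeq0$, the function $\Delta=\Delta_{M,K}$ satisfies $\Delta(0)=0$ and $d\Delta=\frac12\tr(D(\Phi)\,d\Phi)$, where $D$ is continuous on $\mathcal{A}_K$. For $\Phi=\Phi_T(K)$, any vector $v$, and $u=Kv$,
\begin{equation}
v^\tp D(\Phi)v=(v+Tu)^\tp E_M(T)(v+Tu)-v^\tp u-u^\tp Tu.\label{Dform}
\end{equation}
Moreover,
\begin{equation}
D(\Phi')\preceq D(\Phi)\quad\text{whenever }\Phi\preceq\Phi'.\label{anti}
\end{equation}
\end{theorem}

\begin{remark}
By \eqref{anti}, $c\mapsto\Delta(c\Phi)$ is concave, so
\begin{equation}
\Delta(c\Phi)\ge c\,\Delta(\Phi),\qquad0\le c\le1.\label{ray}
\end{equation}
In terms of \eqref{white}, this is the linear form of the entropy power inequality of \cite{DePalma} with one summand Gaussian. Private messages need only \eqref{ray}. The common message needs \eqref{Dform} and \eqref{anti}.
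\end{remark}

\section{A Lower Bound}
\label{lower}
The matching inner bounds are known and use no entanglement. Let $\mathcal{D}(S)$ be the closed convex hull of the nonnegative tuples that satisfy
\begin{equation}
R_k\le g_k(K_k)-g_k(K_{k-1}),\qquad k=1,\ldots,m,\label{dpc}
\end{equation}
for some numbering of the receivers and some matrices $0=K_0\preceq K_1\preceq\cdots\preceq K_m=S$. For $m=2$, let $\mathcal{D}_0(S)$ be the closed convex hull of the nonnegative triples that satisfy
\begin{equation}
\begin{aligned}
R_0&\le\min_{k=1,2}\,\big(g_k(S)-g_k(K_2)\big),\\
R_2&\le g_2(K_2)-g_2(K_1),\qquad R_1\le g_1(K_1),
\end{aligned}\label{dpc0}
\end{equation}
for some numbering of the receivers and some $0\preceq K_1\preceq K_2\preceq S$.

\begin{proposition}[see \cite{WSS,JindalGoldsmith}]
\label{prop:dpc}
The regions $\mathcal{D}(S)$ and $\mathcal{D}_0(S)$ are achievable without entanglement.
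\end{proposition}

In \eqref{dpc}, message $k$ uses a Gaussian signal of covariance $K_k-K_{k-1}$, and dirty paper coding \cite{Costa} removes the interference of messages $k+1,\ldots,m$. In \eqref{dpc0}, a common layer of covariance $S-K_2$ is superimposed, and both receivers decode it first.

Both regions are compact and convex, and remain closed under decreasing a rate. A converse therefore follows from bounds on $\sum_k\mu_kR_k$ for all positive weights $\mu_k$.

\section{The Gaussian BC}
\label{gauss}

\subsection{Private messages}
\begin{theorem}
\label{thm:private}
For any number of receivers and any matrices $H_k$, the entanglement-assisted capacity region is $\mathcal{D}(S)$.
\end{theorem}
\begin{proof}
Number the receivers so that $0<\mu_1\le\cdots\le\mu_m$. Let $K_1,\ldots,K_{m-1}$ maximize the weighted sum of the right sides of \eqref{dpc}, and call the maximum $F$. Since $S\succ0$, the convex constraints $K_{k-1}\preceq K_k$ can all be met strictly. The Karush--Kuhn--Tucker (KKT) conditions are therefore necessary, even though the objective is not concave. They provide $\Lambda_1,\ldots,\Lambda_m\succeq0$ with $\Lambda_k(K_k-K_{k-1})=0$ and
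\begin{equation}
\mu_k\Phi_k(K_k)+\Lambda_k=\mu_{k+1}\Phi_{k+1}(K_k)+\Lambda_{k+1}\label{kkt}
\end{equation}
for $1\le k<m$.

We enhance the receivers as in \cite{WSS}. We claim that there are precisions $\tilde T_k\succeq T_k$, with rate functions $\tilde g_k$ and $\tilde\Phi_k$, such that
\begin{align}
\tilde\Phi_k(K_j)&=\Phi_k(K_j)+\Lambda_k/\mu_k,\quad j=k-1,k,\label{enh1}\\
\tilde g_k(K_k)-\tilde g_k(K_{k-1})&=g_k(K_k)-g_k(K_{k-1}).\label{enh2}
\end{align}
Let $\Psi_k=\Phi_k(K_{k-1})+\Lambda_k/\mu_k$, and suppose that $\Psi_k\in\mathcal{A}_{K_{k-1}}$. This is true for $k=1$ because $K_0=0$. Define $\tilde T_k$ by $\tilde\Phi_k(K_{k-1})=\Psi_k$. Then $\tilde T_k\succeq T_k$, since the inverse map preserves order. With $Q=K_k-K_{k-1}$ we have $Q\Lambda_k=\Lambda_kQ=0$, so
\begin{equation*}
I+Q\Psi_k=I+Q\Phi_k(K_{k-1}),\quad\Lambda_k(I+Q\Psi_k)^{-1}=\Lambda_k.
\end{equation*}
Now \eqref{shift1} and \eqref{shift2} give \eqref{enh1} and \eqref{enh2}. If $k<m$, then \eqref{kkt} gives
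\begin{equation}
\Psi_{k+1}=\frac{\mu_k}{\mu_{k+1}}\,\tilde\Phi_k(K_k).\label{prop}
\end{equation}
The right side lies in $\mathcal{A}_{K_k}$ because $\mu_k\le\mu_{k+1}$. The claim follows by induction.

Let $M_k=(B,W_{k+1},\ldots,W_m)$ and $\Delta_k=\Delta_{M_k,K_k}$. By \eqref{fano},
\begin{equation*}
R_k\le J_{M_k}(\tilde T_k)-J_{M_{k-1}}(\tilde T_k)+\epsilon_n.
\end{equation*}
Drop the term $J_{M_0}\ge0$, and substitute \eqref{Delta} and \eqref{enh2}. We obtain
\begin{align*}
\sum_{k=1}^m\mu_k(R_k-\epsilon_n)&\le F+\mu_m\Delta_m(\tilde\Phi_m(S))\\
&\hspace{-1.2cm}+\sum_{k=1}^{m-1}\big[\mu_k\Delta_k(\tilde\Phi_k(K_k))-\mu_{k+1}\Delta_k(\Psi_{k+1})\big].
\end{align*}
The term with $\Delta_m$ is nonpositive by \eqref{maxent}. Each bracket is nonpositive by \eqref{prop} and \eqref{ray}. Hence $\sum_k\mu_kR_k\le F$, and Proposition \ref{prop:dpc} completes the proof.
\end{proof}

\subsection{A common message}
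With a common message, two levels of side information each enter the bound through both receivers. We handle this by interpolating between the receivers. For given $M$ and $K$, let
\begin{equation}
\Phi^\gamma=(1-\gamma)\Phi_1(K)+\gamma\Phi_2(K),\quad\bar D=\int_0^1D(\Phi^\gamma)\,d\gamma.\label{path}
\end{equation}

\begin{lemma}
\label{lem:lin}
For real numbers $a_1,a_2$ with $a_1+a_2\le0$,
\begin{equation*}
\sum_{k=1}^2a_k\Delta(\Phi_k(K))\le\frac12\tr\Big(\bar D\sum_{k=1}^2a_k\Phi_k(K)\Big).
\end{equation*}
\end{lemma}
\begin{proof}
Abbreviate $\Phi_k=\Phi_k(K)$. Integrating $d\Delta$ along \eqref{path} shows that $\Delta(\Phi_k)-\frac12\tr(\bar D\Phi_k)$ has the same value $c$ for $k=1,2$. Since $\gamma\Phi_2\preceq\Phi^\gamma$, inequality \eqref{anti} gives
\begin{equation*}
\Delta(\Phi_2)=\frac12\int_0^1\tr(D(\gamma\Phi_2)\Phi_2)\,d\gamma\ge\frac12\tr(\bar D\Phi_2).
\end{equation*}
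Thus $c\ge0$ and $(a_1+a_2)c\le0$.
\end{proof}

\begin{theorem}
\label{thm:common}
For two receivers and any matrices $H_1,H_2$, the entanglement-assisted capacity region with common and private messages is $\mathcal{D}_0(S)$.
\end{theorem}
\begin{proof}
Assume $0<\mu_1\le\mu_2$. If $\mu_0\le\mu_2$, regard $(W_0,W_2)$ as a private message for receiver 2. Theorem \ref{thm:private} then bounds $\mu_1R_1+\mu_2(R_0+R_2)$ by the weighted rate of a point of $\mathcal{D}_0(S)$ with $R_0=0$. So assume $\mu_0>\mu_2$.

Let $K_1,K_2$ maximize the weighted sum of the right sides of \eqref{dpc0}, and call the maximum $F$. Treat $R_0$ as a real variable subject to two inequality constraints. The KKT conditions are again necessary, since $R_0$ can be lowered freely and $S\succ0$. They provide $\alpha_1,\alpha_2\ge0$ with $\alpha_1+\alpha_2=\mu_0$, where $\alpha_k=0$ unless $k$ attains the minimum in \eqref{dpc0}. They also provide $\Lambda_1,\Lambda_2,\Lambda_3\succeq0$ with
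\begin{gather}
\Lambda_1K_1=\Lambda_2(K_2-K_1)=\Lambda_3(S-K_2)=0,\label{slack}\\
\mu_1\Phi_1(K_1)-\mu_2\Phi_2(K_1)=\Lambda_2-\Lambda_1,\label{kkt1}\\
(\mu_2-\alpha_2)\Phi_2(K_2)-\alpha_1\Phi_1(K_2)=\Lambda_3-\Lambda_2.\label{kkt2}
\end{gather}

Let $M_2=(B,W_0)$ and $M_1=(B,W_0,W_2)$. By \eqref{fano} and \eqref{maxent},
\begin{align*}
R_0&\le g_k(S)-J_{M_2}(T_k)+\epsilon_n,\qquad k=1,2,\\
R_2&\le J_{M_2}(T_2)-J_{M_1}(T_2)+\epsilon_n,\\
R_1&\le J_{M_1}(T_1)+\epsilon_n.
\end{align*}
For $j=1,2$, let $\Delta_j$, $D_j$, $\Phi^\gamma_{(j)}$ and $\bar D_j$ be the objects of \eqref{Delta}, \eqref{Dform} and \eqref{path} for the pair $(M_j,K_j)$. Adding the four bounds with weights $\alpha_1,\alpha_2,\mu_2,\mu_1$ gives
\begin{align*}
&\textstyle\sum_{k=0}^2\mu_k(R_k-\epsilon_n)-F\\
&\quad\le\mu_1\Delta_1(\Phi_1(K_1))-\mu_2\Delta_1(\Phi_2(K_1))\\
&\qquad+(\mu_2-\alpha_2)\Delta_2(\Phi_2(K_2))-\alpha_1\Delta_2(\Phi_1(K_2))\\
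&\quad\stackrel{(a)}{\le}\tfrac12\big[-\tr(\Lambda_1\bar D_1)+\tr(\Lambda_2(\bar D_1-\bar D_2))+\tr(\Lambda_3\bar D_2)\big].
\end{align*}
Step $(a)$ uses Lemma \ref{lem:lin} twice, together with \eqref{kkt1} and \eqref{kkt2}. The lemma applies because the coefficient sums $\mu_1-\mu_2$ and $\mu_2-\mu_0$ are nonpositive.

It remains to show that the three terms in the bracket are nonpositive. Each $\Lambda_j$ is a sum of matrices $vv^\tp$ with $v$ in the kernel specified by \eqref{slack}. We treat one such $v$ and one $\gamma$ at a time.

\paragraph{The first term}
If $K_1v=0$, then $u=0$ in \eqref{Dform}. Hence $v^\tp D_1(\Phi)v=v^\tp E_{M_1}(T)v\ge0$ for every $\Phi$.

\paragraph{The second term}
Let $Q=K_2-K_1$ and $Qv=0$. Choose $T$ with $\Phi_T(K_1)=\Phi^\gamma_{(1)}$. By \eqref{shift1}, the concave map $\Phi\mapsto\Phi(I+Q\Phi)^{-1}$ sends $\Phi_k(K_1)$ to $\Phi_k(K_2)$, and it sends $\Phi^\gamma_{(1)}$ to $\Phi_T(K_2)$. Therefore $\Phi^\gamma_{(2)}\preceq\Phi_T(K_2)$, and
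\begin{equation*}
v^\tp D_2(\Phi^\gamma_{(2)})v\ge v^\tp D_2(\Phi_T(K_2))v\ge v^\tp D_1(\Phi^\gamma_{(1)})v.
\end{equation*}
The first inequality is \eqref{anti}. In the second, both sides are given by \eqref{Dform} with the same $T$ and the same $u=K_1v=K_2v$, and $E_{M_2}(T)\succeq E_{M_1}(T)$ by \eqref{Eprop}.

\paragraph{The third term}
If $(S-K_2)v=0$, then \eqref{anti}, \eqref{Dform} and \eqref{Eprop} give, for every $\Phi$,
\begin{equation*}
v^\tp D_2(\Phi)v\le v^\tp D_2(0)v=v^\tp(E_{M_2}(0)-K_2)v\le0.
\end{equation*}

Integrating over $\gamma$ yields $\sum_k\mu_kR_k\le F$, and Proposition \ref{prop:dpc} completes the proof.
\end{proof}

\begin{remark}
Theorems \ref{thm:private} and \ref{thm:common} also show that entanglement does not help under total or per-antenna power constraints. Under such a constraint, the matrices on the left of \eqref{cov} converge along a subsequence to a matrix $S$ that satisfies it. Apply the theorems with $S+\delta I$ and let $\delta\to0$.
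\end{remark}

\begin{remark}
\label{rem:ns}
The converses fail for non-signaling assistance. For a discrete BC, that assistance achieves Sato's region \cite{YJsato}. In particular, for any input distribution with $I(X;Y_1)\ge I(X;Y_2)$, it achieves
\begin{equation}
R_1=I(X;Y_1)-I(X;Y_2),\qquad R_2=I(X;Y_2).\label{ns}
\end{equation}
Consider the scalar Gaussian BC with power $P$ and noise variances $N_1<N_2$. Inputs $\pm\sqrt P$ and finely quantized outputs give $I(X;Y_k)=P/(2N_k)+o(P)$ as $P\to0$. The pair \eqref{ns} then has
\begin{equation*}
N_1R_1+N_2R_2=(2-N_1/N_2)\,P/2+o(P).
\end{equation*}
With entanglement, Theorem \ref{thm:private} and $\log(1+x)\le x$ give $N_1R_1+N_2R_2\le P/2$.
\end{remark}

\section{The Binary-Input BC}
\label{binary}
Now let the BC be discrete and memoryless, with input alphabet $\{0,1\}$ and finite output alphabets. Codes are defined as before, without \eqref{cov}, and we may again take $B$ to be finite-dimensional.

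For a binary input, quantum auxiliaries can be replaced by classical ones. We use Frenkel's formula \cite{Frenkel} in the form given in \cite{HircheTomamichel}. For finite-dimensional density operators $\rho$ and $\sigma$, the relative entropy $\tr\rho(\log\rho-\log\sigma)$ equals
\begin{equation}
\int_1^\infty\Big(\frac{\tr(\rho-\gamma\sigma)_+}{\gamma}+\frac{\tr(\sigma-\gamma\rho)_+}{\gamma^2}\Big)d\gamma,\label{frenkel}
\end{equation}
where $(\cdot)_+$ is the positive part. The same formula holds for probability measures, with total mass in place of trace, by integrating its scalar version.

\begin{lemma}
\label{lem:classical}
Let $X$ be binary. Let $G_1,\ldots,G_l$ be finite-dimensional quantum systems correlated with $X$, such that $G_{j+1}$ is a part of $G_j$. Then there is a classical Markov chain $U_l-\cdots-U_1-X$ such that $I(G_j;Y)=I(U_j;Y)$ for every $j$ and every channel from $X$ to a finite-valued $Y$.
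\end{lemma}
\begin{proof}
Let $p=\Pr(X=1)$, and let $\tau_0,\tau_1$ be the subnormalized states of $G_j$ on the events $X=0$ and $X=1$. Define
\begin{equation*}
F_j(s)=\tr\big((1-s)\tau_1-s\tau_0\big)_+,\qquad s\in\mathbb{R}.
\end{equation*}
This is the maximum of $\tr\Pi((1-s)\tau_1-s\tau_0)$ over operators $0\preceq\Pi\preceq I$ on $G_j$. Hence $F_j$ is convex and $F_{j+1}\le F_j$. Also, $F_j(s)=p-s$ for $s\le0$ and $F_j(s)=0$ for $s\ge1$. It follows that $F_j(s)=\mathbb{E}(U_j-s)_+$ for a random variable $U_j\in[0,1]$ with mean $p$, and that $U_{j+1}$ precedes $U_j$ in the convex order.

By Strassen's theorem \cite{Strassen}, these laws can be coupled into a Markov chain with $\mathbb{E}[U_j|U_{j+1}]=U_{j+1}$. Generate $X$ from $U_1$ with $\Pr(X=1|U_1)=U_1$. Then $\Pr(X=1|U_j)=U_j$ for every $j$.

Let $\nu_x$ be the subprobability law of $U_j$ on the event $X=x$. The positive part of $(1-s)\nu_1-s\nu_0$ has mass $\mathbb{E}(U_j-s)_+=F_j(s)$. By homogeneity and the identity $\tr C_+=\tr C+\tr(-C)_+$, the positive parts of $a\tau_0+b\tau_1$ and $a\nu_0+b\nu_1$ have equal mass for all real $a,b$.

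Finally, $I(G_j;Y)$ is the average over $y$ of the relative entropy between
\begin{equation*}
\frac{p(y|0)\tau_0+p(y|1)\tau_1}{p(y)}\qquad\text{and}\qquad\tau_0+\tau_1.
\end{equation*}
By \eqref{frenkel}, it is unchanged when $(\tau_0,\tau_1)$ is replaced by $(\nu_0,\nu_1)$.
\end{proof}

\begin{theorem}
\label{thm:binary}
Consider a binary-input BC with private messages and shared entanglement.
\begin{enumerate}
\item If the BC is degraded, with any number of receivers, then its capacity region equals the unassisted one.
\item For two receivers, the outer bound of \cite{NairElGamal} remains valid. That is, the capacity region lies in the closure of the set of pairs that satisfy
\begin{align*}
R_1&\le I(U;Y_1),\qquad R_2\le I(V;Y_2),\\
R_1+R_2&\le I(U;Y_1)+I(X;Y_2|U),\\
R_1+R_2&\le I(V;Y_2)+I(X;Y_1|V)
\end{align*}
for some classical $(U,V)-X-(Y_1,Y_2)$. In particular, entanglement does not help if one receiver is more capable than the other.
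\end{enumerate}
\end{theorem}
\begin{proof}
Let $N$ be uniform on $\{1,\ldots,n\}$ and independent of the code, and write $X=X_N$ and $Y_k=Y_{k,N}$.

For part 1, each error probability depends only on one marginal channel, so we may assume that $X-Y_1-\cdots-Y_m$ is a Markov chain. For $2\le k\le m$, let
\begin{equation*}
G_k=(N,B,W_k,\ldots,W_m,Y_k^{N-1},\ldots,Y_m^{N-1}).
\end{equation*}
Let $G_1=X$, and let $G_{m+1}$ be trivial. With $W_{>k}=(W_{k+1},\ldots,W_m)$, Fano's inequality gives
\begin{align*}
R_k-\epsilon_n&\le\frac1n\sum_{i=1}^nI(W_k;Y_{k,i}|B,W_{>k},Y_k^{i-1})\\
&\stackrel{(a)}{\le}H(Y_k|G_{k+1})-H(Y_k|G_k).
\end{align*}
For $(a)$, degradedness lets us add the past outputs of receivers $k+1,\ldots,m$ to the conditioning at no cost. We then remove $Y_k^{i-1}$ from the positive entropy term. For $k=m$ we also remove $(N,B)$ from that term, and for $k=1$ we add $X$ to the conditioning of the negative term. Applying Lemma \ref{lem:classical} to $G_2,\ldots,G_m$ gives
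\begin{equation*}
R_k\le I(U_k;Y_k|U_{k+1})+\epsilon_n
\end{equation*}
for a classical chain $U_m-\cdots-U_2-X$, with $U_1=X$ and $U_{m+1}$ constant. These rates are achieved by superposition coding \cite[Ch.~5]{ElGamalKim}.

For part 2, let $M=(B,W_1)$ and $G^{(i)}=(M,Y_1^{i-1},Y_{2,i+1}^n)$. Fano's inequality gives $n(R_1-\epsilon_n)\le I(M;Y_1^n)$ and $n(R_2-\epsilon_n)\le I(X^n;Y_2^n|M)$. By the chain rule,
\begin{align*}
I(M;Y_1^n)&\le\textstyle\sum_iI(G^{(i)};Y_{1,i})-\Sigma_1,\\
I(X^n;Y_2^n|M)&\le\textstyle\sum_iI(X_i;Y_{2,i}|G^{(i)})+\Sigma_2,
\end{align*}
where
\begin{align*}
\Sigma_1&=\textstyle\sum_iI(Y_{2,i+1}^n;Y_{1,i}|M,Y_1^{i-1}),\\
\Sigma_2&=\textstyle\sum_iI(Y_1^{i-1};Y_{2,i}|M,Y_{2,i+1}^n).
\end{align*}
We have $\Sigma_1=\Sigma_2\ge0$ by the Csisz\'ar sum identity, whose proof uses only the chain rule. This gives the two bounds that involve $U$, with $G=(N,G^{(N)})$ in place of $U$. Since $I(X;Y_2|G)=I(X;Y_2)-I(G;Y_2)$, Lemma \ref{lem:classical} replaces $G$ by a classical $U$. Construct $V$ in the same way from $(B,W_2)$, and take $U$ and $V$ to be conditionally independent given $X$.

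If receiver 1 is more capable, then $I(X;Y_2|U)\le I(X;Y_1|U)$, so $R_1+R_2\le I(X;Y_1)$. Together with the two bounds that involve $V$, this is the superposition coding region \cite[Ch.~5]{ElGamalKim}.
\end{proof}

For example, let $Y_1=X$ and let $Y_2$ be the output of a binary symmetric channel with crossover probability $0<q<\frac12$. Write $h_2$ for the binary entropy function. With entanglement, Theorem \ref{thm:binary} and the classical region \cite[Ch.~5]{ElGamalKim} show that $R_2=\log2-h_2(q)$ forces $R_1=0$. With non-signaling assistance, \eqref{ns} achieves the same $R_2$ together with $R_1=h_2(q)$.

\begin{remark}
Lemma \ref{lem:classical} depends on the input being binary, and Theorem \ref{thm:upper} depends on the noise being Gaussian. We make no claim about general broadcast channels.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Cover}
T.~M. Cover, ``Broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~18, no.~1, pp. 2--14, 1972.

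\bibitem{Bergmans}
P.~Bergmans, ``A simple converse for broadcast channels with additive white Gaussian noise,'' \emph{IEEE Trans. Inf. Theory}, vol.~20, no.~2, pp. 279--280, 1974.

\bibitem{WSS}
H.~Weingarten, Y.~Steinberg, and S.~Shamai, ``The capacity region of the Gaussian multiple-input multiple-output broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~9, pp. 3936--3964, 2006.

\bibitem{GengNair}
Y.~Geng and C.~Nair, ``The capacity region of the two-receiver Gaussian vector broadcast channel with private and common messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~4, pp. 2087--2104, 2014.

\bibitem{BSST}
C.~H. Bennett, P.~W. Shor, J.~A. Smolin, and A.~V. Thapliyal, ``Entanglement-assisted classical capacity of noisy quantum channels,'' \emph{Phys. Rev. Lett.}, vol.~83, pp. 3081--3084, 1999.

\bibitem{PDB}
U.~Pereg, C.~Deppe, and H.~Boche, ``Quantum broadcast channels with cooperating decoders: An information-theoretic perspective on quantum repeaters,'' \emph{J. Math. Phys.}, vol.~62, 2021.

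\bibitem{FawziFerme}
O.~Fawzi and P.~Ferm\'e, ``Broadcast channel coding: Algorithmic aspects and non-signaling assistance,'' arXiv:2310.05515, 2023.

\bibitem{Leditzky}
F.~Leditzky, M.~A. Alhejji, J.~Levin, and G.~Smith, ``Playing games with multiple access channels,'' \emph{Nature Commun.}, vol.~11, art. 1497, 2020.

\bibitem{YJstate}
Y.~Yao and S.~A. Jafar, ``Quantum entanglement assistance improves the capacity and activates the zero-error capacity of classical channels with causal CSIT,'' arXiv:2603.20416, 2026.

\bibitem{YJdof}
Y.~Yao and S.~A. Jafar, ``Can non-signaling assistance increase the degrees of freedom of a wireless network?'' arXiv:2503.08597, 2025.

\bibitem{YJsato}
Y.~Yao and S.~A. Jafar, ``The capacity region of the broadcast channel with non-signaling assistance,'' arXiv:2607.27434, 2026.

\bibitem{YJunlock}
Y.~Yao and S.~A. Jafar, ``Unlocking exponential and unbounded robust gains in Shannon capacity of classical multiple access channels with causal CSIT via quantum entanglement assistance,'' arXiv:2606.05412, 2026.

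\bibitem{Ozarow}
L.~Ozarow, ``On a source-coding problem with two channels and three receivers,'' \emph{Bell Syst. Tech. J.}, vol.~59, no.~10, pp. 1909--1921, 1980.

\bibitem{DePalma}
G.~De~Palma, ``The entropy power inequality with quantum conditioning,'' \emph{J. Phys. A: Math. Theor.}, vol.~52, art. 08LT03, 2019.

\bibitem{LiuViswanath}
T.~Liu and P.~Viswanath, ``An extremal inequality motivated by multiterminal information-theoretic problems,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, no.~5, pp. 1839--1851, 2007.

\bibitem{XuChen}
Y.~Xu and G.~Chen, ``New proofs of extremal inequalities with applications,'' arXiv:2109.00377, 2021.

\bibitem{Frenkel}
P.~E. Frenkel, ``Integral formula for quantum relative entropy implies data processing inequality,'' \emph{Quantum}, vol.~7, art. 1102, 2023.

\bibitem{LiebRuskai}
E.~H. Lieb and M.~B. Ruskai, ``Proof of the strong subadditivity of quantum-mechanical entropy,'' \emph{J. Math. Phys.}, vol.~14, pp. 1938--1941, 1973.

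\bibitem{JindalGoldsmith}
N.~Jindal and A.~Goldsmith, ``Capacity and dirty paper coding for Gaussian broadcast channels with common information,'' in \emph{Proc. Int. Symp. Inf. Theory}, 2004.

\bibitem{Costa}
M.~Costa, ``Writing on dirty paper,'' \emph{IEEE Trans. Inf. Theory}, vol.~29, no.~3, pp. 439--441, 1983.

\bibitem{HircheTomamichel}
C.~Hirche and M.~Tomamichel, ``Quantum R\'enyi and $f$-divergences from integral representations,'' \emph{Commun. Math. Phys.}, vol. 405, 2024.

\bibitem{Strassen}
V.~Strassen, ``The existence of probability measures with given marginals,'' \emph{Ann. Math. Statist.}, vol.~36, no.~2, pp. 423--439, 1965.

\bibitem{NairElGamal}
C.~Nair and A.~El~Gamal, ``An outer bound to the capacity region of the broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, no.~1, pp. 350--355, 2007.

\bibitem{ElGamalKim}
A.~El~Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.

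\end{thebibliography}
\end{document}
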